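\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An elementary proof of the Poincar\'e inequality\\ for marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flint, Privault and Torrisi proved a Poincar\'e inequality for marked temporal point processes with a Papangelou conditional intensity, by way of the martingale representation theorem and a Clark-Ocone formula. We give a short proof which uses no stochastic calculus: a squared prediction error is written as a finite telescoping sum, to which the definition of the Papangelou intensity is applied once. Only first moments of the process are needed. As by-products, we remove the smallness condition from the inequality, improve its constant, and recover the Clark-Ocone formula.
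\end{abstract}

\section{Introduction}

The Papangelou conditional intensity $\pi$ of a point process is the rate at which a point occurs at a given location when the rest of the configuration is known. For a process evolving in time, averaging $\pi$ over the future gives the stochastic intensity $\lambda$. The two coincide for a Poisson process, and one expects the functional inequalities of the Poisson space to persist as long as they remain close.

Flint, Privault and Torrisi \cite[Theorem~3.1]{FPT} confirmed this for the Poincar\'e inequality. They measure the distance between $\pi$ and $\lambda$ by a number $\gamma$, defined in \eqref{eq:gamma}, and obtain the inequality with constant $(1-\sqrt\gamma)^{-2}$ when $\gamma<1$. The purpose of this paper is to give an elementary proof of that theorem (Theorem~\ref{thm:poincare}). Two short supplements, on which this proof does not depend, yield $(i)$ a Poincar\'e inequality for every finite $\gamma$ (Theorem~\ref{thm:allgamma}) and $(ii)$ the Clark-Ocone formula of \cite{FPT} (Theorem~\ref{thm:clark}). The transportation cost inequalities and the variational formula of \cite{FPT} are deduced there from the Clark-Ocone formula, and we do not revisit them.

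On the Poisson space, the Poincar\'e inequality can be derived from martingale representation \cite{Wu}, from the Fock space isometry \cite{LP}, or from the Efron-Stein inequality \cite{HR}. The last two approaches rely on independence. Functional inequalities for Gibbs processes, such as those of \cite{KL} and \cite{EHS}, hold under Dobrushin-type conditions, which are of a different nature. In the present setting, the only earlier proof known to us is that of \cite{FPT}, which builds on \cite{FT}. It starts from the representation theorem for point process martingales \cite{Bremaud}, identifies the integrand by means of predictable projections and an integration by parts formula, and then computes the variance by the $L^2$ isometry. Another route to the representation theorem for counting processes was recently given in \cite{HMR}; it goes through Poisson embedding and Malliavin calculus.

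Our proof needs none of these tools, because an upper bound on the variance requires no representation of the functional. The best prediction of $G$ at time $a$ is at least as good as the following one: take the best predictor at a slightly later time $b$, and evaluate it as if no point fell in $[a,b)$. The cost of ignoring those points is a finite sum over them, and the mean of such a sum is given by the definition of $\pi$.

Several ingredients are borrowed. Replacing a conditional expectation by a more convenient predictor is a familiar step in proofs of the Efron-Stein inequality \cite{ES}. Pathwise telescoping over the points in chronological order is the ``pseudo-Clark-Ocone formula'' studied for Poisson functionals in \cite{HPR}. The integrand \eqref{eq:phi}, its splitting into two terms and their estimation by the Cauchy-Schwarz inequality are taken from \cite{FPT}. What we add is the direct proof of Proposition~\ref{prop:key}, which replaces the stochastic calculus, and the use made of it in Subsections~\ref{sub:allgamma} and~\ref{sub:clark}.

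Section~\ref{sec:prelim} fixes the notation. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. A routine measurability fact is checked in the appendix.

\section{Preliminaries on point processes}\label{sec:prelim}

We work in the setting of \cite{FPT}. Let $E$ be a complete separable metric space with a locally finite Borel measure $\nu$. We always write $z=(t,x)$ for a point of $\R_+\times E$, and set $\mu(\d z):=\d t\,\nu(\d x)$. Integrals without a domain extend over $\R_+\times E$.

Let $\Omega$ be the set of counting measures on $\R_+\times E$ which have no point at time $0$, at most one point at any given time, and finitely many points in bounded time intervals. It carries the $\sigma$-field $\mathcal F_\infty$ generated by the evaluation maps, a probability measure $\PP$, and the canonical process $N(\omega):=\omega$.

We denote by $\omega_{<t}$ the restriction of $\omega$ to $[0,t)\times E$, and by $\EE_t$ and $\Var_t$ the conditional expectation and variance given $\mathcal F_{t^-}:=\sigma(N_{<t})$. A \emph{process} is a jointly measurable function $X_z(\omega)$. It is \emph{predictable} if $X_z(\omega)=X_z(\omega_{<t})$ for all $z$ and $\omega$; on the canonical space this is the usual notion. Expressions of the form $\EE_t[X_z]$ always stand for predictable versions, see Lemma~\ref{le:version}.

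For a random variable $G$ we put
\[
G_z^+:=G(N+\varepsilon_z),\qquad D_zG:=G_z^+-G,
\]
where $\varepsilon_z$ is the Dirac mass at $z$. For each $\omega$, the set of $z$ such that $\omega+\varepsilon_z\notin\Omega$ is $\mu$-null, and on this set we read $\omega+\varepsilon_z$ as $\omega$.

A process $\pi\geq0$ is a \emph{Papangelou conditional intensity} of $N$ if the Georgii-Nguyen-Zessin equation
\begin{equation}\label{eq:GNZ}
\EE\int X_z(N)\,N(\d z)=\EE\int X_z(N+\varepsilon_z)\,\pi_z\,\mu(\d z)
\end{equation}
holds for all processes $X\geq0$. We assume throughout that $N$ has such an intensity and that
\begin{equation}\label{eq:moment}
\EE\bigl[N([0,T]\times E)\bigr]<\infty,\qquad T\in\R_+.
\end{equation}
Then \eqref{eq:GNZ} also holds for bounded signed $X$ vanishing outside a bounded time interval. We set
\[
\lambda_z:=\EE_t[\pi_z],\qquad \kappa_z:=\frac{\Var_t(\pi_z)}{\lambda_z}.
\]
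By \eqref{eq:GNZ} and \eqref{eq:moment}, $\pi$ and $\lambda$ are $\mu\otimes\PP$-integrable over bounded time intervals. We use the convention $0/0:=0$, noting that $\pi_z=0$ almost surely on $\{\lambda_z=0\}$. Finally, whenever the conditional expectations exist, and in particular for bounded $G$, we define
\begin{equation}\label{eq:phi}
\varphi_z=\varphi_z^{(G)}:=\frac{\EE_t[\pi_zG_z^+]-\lambda_z\EE_t[G]}{\lambda_z}.
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Poincar\'e inequality}

Let
\begin{equation}\label{eq:gamma}
\gamma:=\biggl\|\int\kappa_z\,\mu(\d z)\biggr\|_{L^\infty(\PP)}
\qquad\text{and}\qquad
\mathcal D(G):=\EE\int\pi_z\,|D_zG|^2\,\mu(\d z).
\end{equation}

\begin{Theorem}\label{thm:poincare}
Assume \eqref{eq:GNZ}, \eqref{eq:moment} and $\gamma<1$. Then every $G\in L^2(\PP)$ satisfies
\[
\Var(G)\leq(1-\sqrt\gamma)^{-2}\,\mathcal D(G).
\]
\end{Theorem}

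\begin{remark}
This is Theorem~3.1 of \cite{FPT}, with the same constant and weaker hypotheses. In place of \eqref{eq:moment}, it is assumed there that both $N([0,T]\times E)$ and $\int_{[0,T]\times E}\pi\,\d\mu$ are square integrable for every $T$.
\end{remark}

The condition $\gamma<1$ can be dropped. For $\gamma\geq0$, let $C(\gamma)$ be the unique solution $C\geq1$ of
\[
\log C+\frac1C-1=\gamma.
\]

\begin{Theorem}\label{thm:allgamma}
Assume \eqref{eq:GNZ}, \eqref{eq:moment} and $\gamma<\infty$. Then every $G\in L^2(\PP)$ satisfies
\[
\Var(G)\leq C(\gamma)\,\mathcal D(G).
\]
\end{Theorem}

\begin{remark}
Clearly $C(0)=1$ and $C(\gamma)\leq\mathrm e^{1+\gamma}$. For $0<\gamma<1$ and $c:=(1-\sqrt\gamma)^{-2}$ we have
\[
\log c+\frac1c-1=-2\log(1-\sqrt\gamma)-2\sqrt\gamma+\gamma\geq2\gamma,
\]
so that $C(\gamma)<(1-\sqrt\gamma)^{-2}$. By Theorem~\ref{thm:allgamma}, the upper bounds on $\gamma$ computed in \cite{FPT} for renewal, nonlinear Hawkes and Cox processes give a Poincar\'e inequality as soon as they are finite.
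\end{remark}

The next example shows that exponential growth in $\gamma$ cannot be avoided.

\begin{Example}
In the unmarked case, let $N$ be empty with probability $1/2$, and otherwise a Poisson process of rate $L>0$ on $[0,1]$. Its density with respect to that Poisson law is $\rho=(1+\mathrm e^L\ind_{\{N=0\}})/2$. Hence, for $t\in[0,1]$, the intensity $\pi_t=L\rho_t^+/\rho$ equals $L/(1+\mathrm e^L)$ on $\{N=0\}$ and $L$ elsewhere. It follows that $\kappa_t\leq\EE_t[\pi_t^2]/\lambda_t\leq L$ and $\gamma\leq L$. For $G=\ind_{\{N=0\}}$ we find
\[
\Var(G)=\frac{1-\mathrm e^{-2L}}4,\qquad \mathcal D(G)=\frac{L\mathrm e^{-L}}2,\qquad
\frac{\Var(G)}{\mathcal D(G)}=\frac{\sinh L}{L}.
\]
\end{Example}

\subsection{Clark-Ocone formula}

By \eqref{eq:GNZ} we have $\EE\int u\,\d N=\EE\int u\lambda\,\d\mu$ for predictable $u\geq0$, that is, $\lambda$ is a stochastic intensity of $N$. Let $\mathcal P_2$ be the Hilbert space of predictable processes with $\|u\|^2:=\EE\int u^2\lambda\,\d\mu<\infty$. We recall the standard construction of the stochastic integral \cite[Section~II.3]{IW}, which is needed only for the next theorem. For bounded predictable $u$ vanishing outside a bounded time interval, the variable
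\[
\delta(u):=\int u_z\,\bigl(N(\d z)-\lambda_z\,\mu(\d z)\bigr)
\]
is centered with variance $\|u\|^2$, and $\delta$ extends to a linear isometry from $\mathcal P_2$ into $L^2(\PP)$.

\begin{Theorem}\label{thm:clark}
Assume \eqref{eq:GNZ} and $\EE[N([0,T]\times E)^2]<\infty$ for all $T\in\R_+$. Then for every $G\in L^2(\PP)$ we have $\varphi^{(G)}\in\mathcal P_2$ and
\[
G=\EE[G]+\delta\bigl(\varphi^{(G)}\bigr)\quad\text{almost surely.}
\]
\end{Theorem}

This is Theorem~3.19 of \cite{FPT}, without its second moment assumption on $\pi$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:poincare}}\label{sub:poincare}

We use the following bound, which is proved right after the theorem.

\begin{Proposition}\label{prop:key}
For every bounded $G$ and every $s\geq0$,
\[
V(s):=\EE\bigl[(G-\EE_s[G])^2\bigr]\leq\EE\int_{[s,\infty)\times E}\varphi_z^2\,\lambda_z\,\mu(\d z).
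\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
We may assume that $G$ is bounded, since the truncations $G_n:=(-n)\vee(G\wedge n)$ satisfy $|D_zG_n|\leq|D_zG|$ and $\Var(G_n)\to\Var(G)$. By \eqref{eq:phi},
\[
\lambda_z\varphi_z=\EE_t[\pi_zD_zG]+\EE_t\bigl[(\pi_z-\lambda_z)(G-\EE_t[G])\bigr],
\]
so the conditional Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sqrt{\lambda_z}\,|\varphi_z|\leq\sqrt{\EE_t\bigl[\pi_z|D_zG|^2\bigr]}+\sqrt{\kappa_z\Var_t(G)}.
\end{equation}
As $\kappa$ is predictable and $\Var_t(G)\leq\EE_t[(G-\EE[G])^2]$, we have
\[
\EE\int\kappa_z\Var_t(G)\,\mu(\d z)\leq\EE\biggl[(G-\EE[G])^2\int\kappa\,\d\mu\biggr]\leq\gamma\Var(G).
\]
Proposition~\ref{prop:key} with $s=0$ and the triangle inequality in $L^2(\mu\otimes\PP)$ now yield
\begin{equation}\label{eq:final}
\sqrt{\Var(G)}\leq\biggl(\EE\int\varphi^2\lambda\,\d\mu\biggr)^{1/2}\leq\sqrt{\mathcal D(G)}+\sqrt{\gamma\Var(G)},
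\end{equation}
and the theorem follows by rearranging.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
After an affine change of $G$ we may assume $0\leq G\leq1$. Fix $0\leq a<b$ and an $\mathcal F_{b^-}$-measurable version $F:\Omega\to[0,1]$ of $\EE_b[G]$, so that $F=F(N_{<b})$. Put
\[
F_t:=F(N_{<t}),\qquad u_z:=F(N_{<t}+\varepsilon_z)-F(N_{<t}).
\]
Both are predictable, and in particular they are unchanged when $z$ is added to $N$. As $t$ runs from $a$ to $b$, $F_t$ changes only at the finitely many points $z$ of $N$ in $[a,b)\times E$, where it jumps to $F_t+u_z$. Hence, for every configuration,
\[
(G-F_a)^2-(G-F_b)^2=\int_{[a,b)\times E}\bigl(2u_z(G-F_t)-u_z^2\bigr)\,N(\d z).
\]
We have $\EE[(G-F_b)^2]=V(b)$, while $\EE[(G-F_a)^2]\geq V(a)$ because $F_a$ is $\mathcal F_{a^-}$-measurable. Therefore, by \eqref{eq:GNZ},
\begin{align*}
V(a)-V(b)
&\leq\EE\int_{[a,b)\times E}\bigl(2u_z(G_z^+-F_t)-u_z^2\bigr)\,\pi_z\,\mu(\d z)\\
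&=\EE\int_{[a,b)\times E}\bigl(2u_z\varphi_z-u_z^2+2u_z(F_b-F_t)\bigr)\,\lambda_z\,\mu(\d z)\\
&\leq\EE\int_{[a,b)\times E}\bigl(\varphi_z^2+2\cdot\ind_{\{N([t,b)\times E)\geq1\}}\bigr)\,\lambda_z\,\mu(\d z).
\end{align*}
The equality follows by conditioning both integrands on $\mathcal F_{t^-}$, since $\EE_t[\pi_zG_z^+]=\lambda_z(\varphi_z+\EE_t[G])$ and $\EE_t[G]=\EE_t[F_b]$. The last line uses $2u\varphi-u^2\leq\varphi^2$, $|u_z|\leq1$ and $|F_b-F_t|\leq\ind_{\{N([t,b)\times E)\geq1\}}$.

Now cut $[s,T)$ into $n$ intervals of length $h=(T-s)/n$ and add up these inequalities:
\[
V(s)-V(T)\leq\EE\int_{[s,T)\times E}\bigl(\varphi_z^2+2\cdot\ind_{\{N([t,t+h)\times E)\geq1\}}\bigr)\,\lambda_z\,\mu(\d z).
\]
As $n\to\infty$ the indicator tends to $0$, unless $t$ is one of the finitely many times of $N$ in $[s,T)$. Since $\lambda$ is integrable over $[s,T)\times E\times\Omega$, the corresponding term vanishes by dominated convergence. Finally, $V(T)\to0$ as $T\to\infty$, because the $\sigma$-fields $\mathcal F_{T^-}$ increase and generate $\mathcal F_\infty$.
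\end{proof}

\subsection{Proof of Theorem~\ref{thm:allgamma}}\label{sub:allgamma}

We integrate \eqref{eq:CS} against an increasing weight, as in the usual proof of Gr\"onwall's lemma. We may assume that $G$ is bounded and $\mathcal D(G)<\infty$. Set
\[
R_s:=\int_{[s,\infty)\times E}\varphi^2\lambda\,\d\mu,\qquad A_s:=\int_{[0,s)\times E}\kappa\,\d\mu.
\]
The second inequality in \eqref{eq:final} holds for any finite $\gamma$, so $\EE[R_0]<\infty$. The process $A$ is predictable, and almost surely it is absolutely continuous with values in $[0,\gamma]$. If $B\in\mathcal F_{s^-}$, then $\varphi_z^{(\ind_BG)}=\ind_B\varphi_z^{(G)}$ for $t\geq s$. Applying Proposition~\ref{prop:key} to $\ind_BG$ for all such $B$, we obtain
\begin{equation}\label{eq:conditional}
\Var_s(G)\leq\EE_s[R_s]\quad\text{almost surely.}
\end{equation}

Fix $c>C(\gamma)$. The function $y\mapsto\log y-(y-1)/c$ has a positive derivative on $[1,c)$, vanishes at $1$, and exceeds $\gamma$ at $c$. Its inverse $w$ is thus of class $C^1$ on $[0,\gamma]$, with $w(0)=1$, $w'>0$ and $1/w=1/c+1/w'$. By the Cauchy-Schwarz inequality, the last identity implies $w\cdot(p+q)^2\leq cp^2+w'q^2$ for all $p,q\in\R$. Using \eqref{eq:CS}, then \eqref{eq:conditional}, and then Fubini's theorem, we get
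\begin{align*}
\EE\int w(A_t)\varphi_z^2\lambda_z\,\mu(\d z)
&\leq c\,\mathcal D(G)+\EE\int w'(A_t)\kappa_z\Var_t(G)\,\mu(\d z)\\
&\leq c\,\mathcal D(G)+\EE\int_0^\infty R_t\,w'(A_t)\,\d A_t\\
&=c\,\mathcal D(G)+\EE\int\bigl(w(A_t)-1\bigr)\varphi_z^2\lambda_z\,\mu(\d z).
\end{align*}
All terms are finite, so $\Var(G)\leq\EE[R_0]\leq c\,\mathcal D(G)$. It remains to let $c$ decrease to $C(\gamma)$.\qed

\subsection{Proof of Theorem~\ref{thm:clark}}\label{sub:clark}

Suppose first that $G$ is bounded. Then $\varphi$ is bounded too, and we put $u_z:=\varphi_z\ind_{\{t<T\}}$. By \eqref{eq:GNZ} and \eqref{eq:phi},
\[
\EE[G\delta(u)]=\EE\int u_z\bigl(\pi_zG_z^+-\lambda_zG\bigr)\,\mu(\d z)=\|u\|^2,
\]
and therefore
\[
\EE\bigl[(G-\EE[G]-\delta(u))^2\bigr]=\Var(G)-\|u\|^2.
\]
In particular $\|u\|^2\leq\Var(G)$ for every $T$, so $\varphi\in\mathcal P_2$. As $T\to\infty$ we have $u\to\varphi$ in $\mathcal P_2$, and the right-hand side tends to $\Var(G)-\|\varphi\|^2$, which is at most $0$ by Proposition~\ref{prop:key}. Thus $G=\EE[G]+\delta(\varphi)$.

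For $G\in L^2(\PP)$, apply this to the truncations $G_n$. By the isometry, $\varphi^{(G_n)}$ converges in $\mathcal P_2$ to some $v$, and $G=\EE[G]+\delta(v)$. On the other hand, \eqref{eq:GNZ} gives
\[
\EE\int_{[0,T]\times E}\pi_z|G_z^+|\,\mu(\d z)=\EE\bigl[|G|\,N([0,T]\times E)\bigr]<\infty,\qquad T\in\R_+.
\]
Hence $\varphi^{(G)}$ is well defined, and $\varphi^{(G_n)}\to\varphi^{(G)}$ almost everywhere by conditional dominated convergence. So $v=\varphi^{(G)}$ in $\mathcal P_2$.\qed

\section{Appendix}

The existence of jointly measurable conditional expectations is already implicit in the definition of $\gamma$. We check that they can be chosen predictable.

\begin{Lemma}\label{le:version}
For every process $X\geq0$ there is a predictable process $\overline X$ with values in $[0,\infty]$ such that, for $\mu$-almost every $z$, $\overline X_z=\EE_t[X_z]$ almost surely.
\end{Lemma}

Signed processes are handled by taking positive and negative parts.

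\begin{proof}
By monotone convergence we may assume that $X$ is bounded. Since $\mu$ is $\sigma$-finite, it is equivalent to a finite measure $\mu'$. Let $\overline X$ be the conditional expectation of $X$ under $\mu'\otimes\PP$ given the map $(z,\omega)\mapsto(z,\omega_{<t})$; it is predictable. Fix $H\in\mathcal F_\infty$. Testing against $\ind_B(z)\ind_H(\omega_{<t})$ for all Borel sets $B$ shows that $\EE[(X_z-\overline X_z)\ind_H(N_{<t})]=0$ for $\mu$-almost every $z$. To conclude, let $H$ range over a countable algebra generating $\mathcal F_\infty$.
\end{proof}

\end{document}
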